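\documentclass{amsart}

\usepackage{amssymb,amsfonts,amsmath,amsthm}

\newcommand{\dimo}[1]{\vspace{2pt}\noindent\textit{Proof of {#1}}.\ }
\newcommand{\finedimo}{{\hfill\hbox{$\square$}\vspace{2pt}}}

\newtheorem{lemma}{Lemma}
\newtheorem{teo}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{oss}[lemma]{Remark}
\newtheorem{quest}[lemma]{Question}

\newcommand{\Vol}{{\rm Vol}}
\newcommand{\matZ}{\mathbb{Z}}
\newcommand{\matR}{\mathbb{R}}
\newcommand{\matH}{\mathbb{H}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\scal}[2]{\langle #1,#2\rangle}

\title[Platonic three-manifolds in small four-manifolds]{Platonic three-manifolds embed \\ in small hyperbolic four-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A hyperbolic 3-manifold $M$ is platonic if it is tessellated by regular ideal polyhedra, or by copies of one compact regular polyhedron. We show that every platonic $M$, arithmetic or not, is a geodesic hypersurface of an orientable hyperbolic 4-manifold $W$ with $\Vol(W)\leq C\cdot\Vol(M)$ for a universal $C$.

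For ideal tetrahedra, ideal octahedra, ideal cubes, and right-angled dodecahedra we may take $C=26$. If $W$ is allowed to be non-orientable, the best constant for these four families together is exactly $4\pi^2/(3v_3)=12.96\ldots$
\end{abstract}

\maketitle

\section*{Introduction}

This paper is about the following question. The hyperbolic manifolds $M$ and $W$ are always complete and of finite volume.

\begin{quest} \label{main:quest}
Which hyperbolic 3-manifolds $M$ are geodesic hypersurfaces of a connected orientable hyperbolic 4-manifold $W$, and how small can $W$ be?
\end{quest}

When $W$ exists, $M$ is said to \emph{embed geodesically}. We will often measure $W$ by its Euler characteristic, using the formula $\Vol(W)=\frac{4\pi^2}3\chi(W)$.

Martelli \cite{Mar} proved that the manifolds tessellated by regular right-angled dodecahedra or ideal octahedra embed geodesically, provided that the tessellation is \emph{nice}, a condition that forbids some self-adjacencies. For connected $M$ he bounded the ratio $\Vol(W)/\Vol(M)$ by $13\cdot 2^{45}$ and by $1844$, respectively. Slavich \cite{Sl} embedded some manifolds made of regular ideal tetrahedra. Later, Kolpakov, Reid, and Slavich \cite{KRS} embedded the arithmetic manifolds of simplest type whose group lies in the rational points of the orthogonal group. Kolpakov, Riolo, and Slavich \cite{KRiS} extended this to manifolds that split along disjoint geodesic hypersurfaces into pieces of that kind. These two theorems do not need niceness, but they use subgroup separability and give no estimate on $\Vol(W)$.

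We consider here all the Platonic solids. We call a connected hyperbolic 3-manifold \emph{platonic} if it has a face-to-face tessellation by regular ideal polyhedra, possibly of different kinds, or by copies of one compact regular polyhedron. This includes the Platonic manifolds of Goerner \cite{G} and the mixed-platonic manifolds of \cite{mixed}. We assume neither orientability nor niceness.

\begin{teo} \label{all:teo}
There is a constant $C$ such that every platonic manifold $M$ embeds geodesically in some $W$ with $\Vol(W)\leq C\cdot \Vol(M)$.
\end{teo}

Many of these manifolds are non-arithmetic, and we do not ask that they split into arithmetic pieces. For instance, the complements of the two dodecahedral knots of Aitchison and Rubinstein \cite{AR} embed geodesically.

For four solids, among them the two used in \cite{Mar}, we obtain small constants. Let $v_3$ be the volume of the regular ideal tetrahedron.

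\begin{teo} \label{sharp:teo}
Let $M$ be connected and tessellated by $n$ copies of one of the regular solids below. Then $M$ is a geodesic hypersurface of a connected orientable $W$, and of a connected, possibly non-orientable $W'$, with these Euler characteristics:
\begin{center}
\begin{tabular}{l|c|c|c}
solid & volume & $\chi(W)$ & $\chi(W')$ \\ \hline
ideal tetrahedron & $1.0149\ldots$ & $2n$ & $n$ \\
ideal octahedron & $3.6638\ldots$ & $2n$ & $2n$ \\
ideal cube & $5.0747\ldots$ & $4n$ & $2n$ \\
right-angled dodecahedron & $4.3062\ldots$ & $8n$ & $4n$
\end{tabular}
\end{center}
In particular $\Vol(W)\leq 2K\cdot \Vol(M)$ and
$$\Vol(W')\leq K\cdot \Vol(M), \qquad K=\frac{4\pi^2}{3v_3}=12.96\ldots$$
No smaller constant can replace $K$ in the last inequality.
\end{teo}

The constants $13\cdot 2^{45}$ and $1844$ are thus reduced to $24.5$ and $7.2$, with $W$ orientable. The value $2n$ for octahedra is optimal up to a factor $2$, since the Whitehead link complement has $n=1$.

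We also bound the volume for disconnected manifolds, whose components may use different solids, and we can keep $W$ compact in the dodecahedral case.

\begin{teo} \label{disconnected:teo}
Let each component of $M$ be tessellated by regular right-angled dodecahedra or by regular ideal octahedra, with $n$ solids in total.
\begin{enumerate}
\item $M$ embeds geodesically in a connected $W$ with $\chi(W)=8n$, and hence with $\Vol(W)<29\cdot\Vol(M)$.
\item If $M$ is connected and closed, it also embeds geodesically in a closed manifold made of at most $2^9n$ right-angled 120-cells.
\end{enumerate}
\end{teo}

As in \cite{Mar}, we place a right-angled layer over $M$ and color its facets. We make the layer much thinner, and we let $\pi_1(M)$ act on the colors. This proves Theorems \ref{sharp:teo} and \ref{disconnected:teo} in Section \ref{layers:section}. Three tessellations remain, and we treat them in Section \ref{remaining:section} by constructing a retraction. Section \ref{comments:section} contains some comments and the questions that we leave open.

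\section{Layers and twisted colorings} \label{layers:section}

We use the hyperboloid model in $\matR^{4,1}=\matR^{3,1}\oplus\matR e$, where $e$ is a unit vector and $\matH^3=\matH^4\cap e^\perp$. Isometries of $\matH^3$ are extended to $\matH^4$ by fixing $e$. Unless otherwise stated, $M=\matH^3/G$ is connected.

\subsection{Twisted colorings}
A \emph{layer} over $M$ is a $G$-invariant convex right-angled polyhedron $X\subset\matH^4$, with a locally finite set of facets, such that $\matH^3$ is a facet and $X/G$ has finite volume. Being a whole hyperplane, $\matH^3$ meets no other facet.

A \emph{twisted coloring} of $X$ consists of a finite $\matZ_2$-vector space $V$, a linear action of $G$ on $V$, and a $G$-equivariant map $\lambda$ from the facets of $X$ to $V$. We require that the colors span $V$, and that facets with a common point have independent colors. The coloring is \emph{odd} if some linear form $\varepsilon\colon V\to\matZ_2$ equals $1$ on all colors; such a form is necessarily $G$-invariant. For the trivial action these are the colorings of \cite{V, DJ, KMT}. A non-trivial action allows a facet of $X/G$ to be adjacent to itself.

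\begin{prop} \label{color:prop}
If a layer $X$ over $M$ has a twisted coloring in $V$, then $M$ is a geodesic hypersurface of a connected hyperbolic 4-manifold $W$ of volume $|V|\cdot\Vol(X/G)$. If the coloring is odd, $W$ is orientable.
\end{prop}
\begin{proof}
Let $Y$ be obtained from $X\times V$ by identifying $(x,v)$ with $(x,v+\lambda(F))$ whenever $x$ lies in a facet $F$. By independence there are $2^j$ copies of $X$ around every face of codimension $j$, arranged as orthants. So $Y$ is a complete hyperbolic manifold, and it is connected because the colors span $V$.

Let $\omega\colon G\to\matZ_2$ be the orientation character. The vector $\lambda(\matH^3)$ is fixed by $G$, so
$$g(x,v)=\big(gx,\ gv+\omega(g)\lambda(\matH^3)\big)$$
defines an isometric action on $Y$. The action is free and properly discontinuous because it is so on $X$. We set $W=Y/G$. The hypersurface $\matH^3\times\{0\}=\matH^3\times\{\lambda(\matH^3)\}$ of $Y$ is $G$-invariant, hence it projects to an embedded copy of $M$.

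If the coloring is odd, we orient $X\times\{v\}$ with the sign $(-1)^{\varepsilon(v)}$. This gives a $G$-invariant orientation of $Y$.
\end{proof}

\begin{oss} \label{boundary:oss}
We may leave uncolored a $G$-invariant family of disjoint facets, different from $\matH^3$. The same construction then yields a manifold with geodesic boundary lying over these facets.
\end{oss}

\subsection{The 24-cell and the 120-cell} \label{cells:subsection}
We first apply this to the layers of \cite{Mar}. Let $M$ be tessellated by $n$ copies of $D$, the ideal octahedron or the right-angled dodecahedron. We regard $D\subset\matH^3$ as a facet of the right-angled 24-cell or 120-cell $Z$. Let $R$ be the group generated by the reflections in the facets of $Z$ adjacent to $D$. Then $G<R\rtimes{\rm Sym}(D)$, and $X=R\cdot Z$ is a layer such that $X/G$ consists of $n$ copies of $Z$.

\begin{lemma} \label{cells:lemma}
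This layer has an odd twisted coloring, with $|V|=2^3$ for the 24-cell and $|V|\leq 2^9$ for the 120-cell.
\end{lemma}
\begin{proof}
The folding map $X\to X/R=Z$ sends distinct facets through a point to distinct facets through a point. It therefore suffices to find an odd coloring of $Z$ that is equivariant under ${\rm Sym}(D)$, and to pull it back.

The facets of the 24-cell split canonically into three classes of eight pairwise disjoint ones. We color the classes with the basis $e_1,e_2,e_3$ of $\matZ_2^3$, giving $e_3$ to $D$.

The facets of the 120-cell correspond to the unit roots $u$ of the root system $H_4$. Set $\varphi=(1+\sqrt5)/2$. The roots span a free $\matZ[\varphi]$-module $L$ of rank 4, on which the form $2u\cdot u'$ takes values in $\matZ[\varphi]$. Adjacent facets have $2u\cdot u'=\varphi$. So the Gram matrix of the four facets at a vertex is congruent modulo 2 to $\varphi A$, where $A$ has zeroes on the diagonal and ones elsewhere. Since $A^2\equiv I$, these four roots are independent in $L/2L\cong\matZ_2^8$. We give the facet $u$ the color $(u,1)\in L/2L\oplus\matZ_2$, and let $V$ be the span of the colors that occur in $X$.
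\end{proof}

\subsection{Thin layers} \label{thin:subsection}
Let $M$ be platonic, and lift its tessellation to $\matH^3$. By a \emph{cell} we mean a vertex (finite or ideal), an edge, a face, or a solid.

Fix $\ell\in\{1,\sqrt2\}$. We represent the vertices by future-pointing vectors $p\in\matR^{3,1}$, so that the symmetries of each solid permute its vectors, and $\scal{p-p'}{p-p'}=\ell^2$ for every edge $pp'$. There is exactly one such choice for each solid, and also for each face. Hence the choices agree on adjacent solids and are $G$-invariant. All the vectors have the same norm $\scal pp=-\kappa\leq 0$.

The vectors of a cell $\tau$ are the vertices of a regular Euclidean polytope with edges of length $\ell$. Let $b_\tau$ be its center and $\rho_\tau$ its circumradius. For every vertex $p$ of $\tau$ we have $\scal{b_\tau}{p}=\scal{b_\tau}{b_\tau}=-\kappa-\rho_\tau^2$. We define
$$u_p=p+\sqrt{1+\kappa}\,e,\qquad w_\tau=b_\tau+\frac{\kappa+\rho_\tau^2}{\sqrt{1+\kappa}}\,e.$$
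If $p,p'$ are vertices of $\tau$ and $\tau\subseteq\sigma$, then $\scal{u_p}{w_\tau}=0$ and
\begin{equation} \label{products:eqn}
\scal{u_p}{u_{p'}}=1-\frac{\scal{p-p'}{p-p'}}2,\qquad
\scal{w_\sigma}{w_\tau}=\frac{(\kappa+\rho_\sigma^2)(\rho_\tau^2-1)}{1+\kappa}.
\end{equation}

A flag of cells $p=\tau_0\subset\tau_1\subset\tau_2\subset\tau_3=\sigma$ determines a tetrahedron $\Delta\subset\matH^3$ of the barycentric subdivision, spanned by the vectors $b_{\tau_i}$. Let $P_\Delta$ be the set of points $x\in\matH^4$ that project orthogonally into $\Delta$ and satisfy
$$\scal xe\geq 0,\qquad \scal x{u_p}\leq 0,\qquad \text{and also}\quad \scal x{w_\sigma}\leq 0\ \text{ if } \rho_\sigma>1.$$
The polytope $P_\Delta$ has four \emph{walls}, lying over the faces of $\Delta$. We call the facets given by the three inequalities the \emph{floor}, the \emph{roof}, and the \emph{lid}.

\begin{lemma} \label{block:lemma}
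Suppose that $\rho_{\tau_2}\leq 1$. Then $P_\Delta$ has finite volume. The floor meets only the walls, at right angles. The roof is orthogonal to the three walls over the faces containing $p$, and makes the angle $\arccos(\ell/2)$ with the fourth. The lid, when present, misses the wall over $\tau_2$ and is orthogonal to all the facets that it meets.
\end{lemma}
\begin{proof}
Before the last inequality is imposed, $P_\Delta$ is the intersection of $\matH^4$ with the cone spanned by the vectors $b_{\tau_i}$ and $w_{\tau_i}$. By \eqref{products:eqn} all of them are timelike or isotropic, except $w_\sigma$ when $\rho_\sigma>1$. In that case every other spanning vector $z$ has $\scal z{w_\sigma}\leq 0$, with equality only when $z=w_{\tau_2}$ is isotropic. The truncated cone is then spanned by these vectors $z$ and their orthogonal projections to $w_\sigma^\perp$, which are again timelike or isotropic. So the volume is always finite.

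The same inequalities show that the lid misses the floor and the wall over $\tau_2$. It is orthogonal to the other facets because their hyperplanes contain $w_\sigma$.

The roof misses the floor because $\scal y{u_p}=\scal yp<0$ for $y\in\matH^3$. The normals to the first three walls are orthogonal to $p$ and $e$, hence to $u_p$. The fourth wall has outward unit normal $(p'-p)/\ell$, where $\tau_1=pp'$, and its product with $u_p$ is $-\ell/2$.
\end{proof}

The polytopes $P_\Delta$ are truncated orthoschemes; those of Coxeter type were classified by Im Hof \cite{IH}. In the rest of this section we take $\ell=\sqrt2$. The triangle, square, tetrahedron, octahedron, and cube then have $\rho^2=\frac23,\ 1,\ \frac34,\ 1,\ \frac32$. Note that a tessellation by right-angled dodecahedra is dual to one by compact regular cubes.

\begin{prop} \label{thin:prop}
Let $M$ be tessellated by regular solids in one of the following ways:
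\begin{enumerate}
\item[(a)] by $t\geq 0$ ideal tetrahedra and $o\geq 0$ ideal octahedra;
\item[(b)] by $c$ ideal cubes;
\item[(c)] by the cubes dual to $d$ right-angled dodecahedra.
\end{enumerate}
Then $X=\bigcup_\Delta P_\Delta$ is a layer over $M$. Its facets are $\matH^3$, a facet $F_p$ for every vertex $p$, and a regular ideal octahedron $O_\sigma$ for every cube $\sigma$. Two facets $F_p$ and $F_{p'}$ meet only if $pp'$ is an edge, and $O_\sigma$ meets only the eight facets $F_p$ with $p\in\sigma$. The volume of $X/G$ is $\frac{4\pi^2}3\chi$, where respectively
$$\chi=\frac t{16}+\frac o4,\qquad \chi=\frac c2,\qquad \chi=d.$$
\end{prop}
\begin{proof}
A point $y\in\matH^3$ lies in the relative interior of a simplex of the barycentric subdivision. Let $\tau$ be the smallest cell such that $b_\tau$ is a vertex of this simplex. Every tetrahedron $\Delta$ containing $y$ has $\tau$ in its flag, and $\scal yp$ is the same for all the vertices $p$ of $\tau$. On each $\Delta$, the function $\scal\cdot p$ of its own vertex is the largest among those of the vertices of its solid. Therefore, over a neighborhood of $y$, the roofs impose exactly the inequalities $\scal x{u_p}\leq 0$ for $p\in\tau$.

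If $\tau$ is a simplex, these vectors $u_p$ are orthonormal by \eqref{products:eqn}. Otherwise $\tau$ has two vertices at Euclidean distance $2$. For them $\scal{u_p}{u_{p'}}=-1$, so their hyperplanes are disjoint in $\matH^4$ and no point of a roof lies over $y$.

By Lemma \ref{block:lemma}, the lids over a cube $\sigma$ lie over its interior and are orthogonal to the roofs. They form an ideal octahedron $O_\sigma$, whose vertices are the vectors $w_\tau$ of the six squares of $\sigma$. We conclude that $X$ is closed, connected, and locally an intersection of orthogonal half-spaces. So it is a convex right-angled polyhedron, with the facets and incidences stated.

The Gauss--Bonnet formula holds with $\chi$ the Euler characteristic of the reflection orbifold $X/G$. A point that lies in exactly $j$ facets has weight $2^{-j}=\sum_i\binom ji(-\frac12)^i$, so
$$\chi=\sum_f\left(-\tfrac12\right)^{{\rm codim} f}\chi(f/G_f).$$
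Here $f$ runs over representatives of the $G$-orbits of closed faces of $X$, including $X$, and $G_f$ is the stabilizer. For $X$, for $\matH^3$, and for $F_p$ with $p$ ideal, the quotient has the homotopy type of $M$ or of a cusp section, and contributes zero. All the other faces are contractible with trivial stabilizer. The faces contained in one $O_\sigma$ contribute $-\frac12+\frac84-\frac{12}8=0$. There remains one face of codimension $j+1$ for every $j$-simplex of the tessellation of $M$, ideal vertices excluded.

In case (a), counting dihedral angles gives $t+3o$ edges, and there are $2t+4o$ triangles. Hence $\chi=\frac{t+3o}4-\frac{2t+4o}8+\frac t{16}$. In case (b) there are $2c$ edges and $\chi=\frac{2c}4$. In case (c) there are $d$ vertices and $6d$ edges, so $\chi=-\frac d2+\frac{6d}4$.
\end{proof}

To color this layer we need to color the vertices of the tessellation of $\matH^3$. A \emph{$k$-coloring} of the vertices is a partition into $k$ classes that are permuted by $G$, such that no edge joins two vertices of the same class.

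\begin{lemma} \label{vertices:lemma}
The vertices have a 2-coloring in cases (b) and (c). In case (a) they have a 4-coloring if $o=0$, a 3-coloring if $t=0$, and always a $k$-coloring with $k\leq 5$.
\end{lemma}
\begin{proof}
The 1-skeleton of a simply connected cube complex is bipartite in a unique way. The ideal tetrahedron and octahedron are Coxeter polyhedra, so their tessellations fold onto a single solid. We pull back the partition into four single vertices, or into three pairs of opposite vertices.

For the general case, a \emph{labeling} of a triangle is a bijection from its three vertices and its two sides in $\matH^3$ to $\{1,\ldots,5\}$. We label the faces of a solid according to the following rules.
\begin{itemize}
\item In a tetrahedron the vertices have four distinct labels. The inner side of each face has the fifth label, and the outer side has that of the opposite vertex.
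\item In an octahedron opposite vertices have the same label. The other two labels go on the sides of the faces, with adjacent faces having different inner labels.
\end{itemize}
A labeling of one face extends uniquely to the whole solid, so we can transport labelings along paths that avoid the edges.

Let us turn around an edge. The labels of its endpoints do not change. Let $(x,y,z)$ be the labels of the third vertex, the front side, and the back side of the current triangle. Crossing a tetrahedron changes this triple to $(z,x,y)$, while crossing an octahedron leaves it unchanged. The dihedral angles are $\pi/3$ and $\pi/2$, so there are $0$, $3$, or $6$ tetrahedra around the edge, and the monodromy is trivial. Since $\matH^3$ is simply connected, we obtain a global labeling, unique up to a permutation of the labels. It gives the required coloring.
\end{proof}

\subsection{Proof of the explicit bounds}
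We will use one auxiliary 3-manifold. Color the faces of the regular ideal octahedron $O$ with $e_1,e_2\in\matZ_2^2$ as a checkerboard. Let $N$ be the connected orientable manifold obtained from $O\times\matZ_2^2$ by the identifications of Proposition \ref{color:prop}.

Let $r$ be the half-turn of $O$ about the line through two opposite ideal vertices. It preserves the colors and has no fixed points on the faces. Hence $\iota(x,v)=(rx,v+e_1)$ is a free orientation-reversing isometric involution of $N$.

\dimo{Theorem \ref{sharp:teo}}
We apply Proposition \ref{color:prop} to the layer of Proposition \ref{thin:prop}. We give $F_p$ the color $e_i$ when $p$ is in the $i$-th class of Lemma \ref{vertices:lemma}. The group $G$ permutes these basis vectors as it permutes the classes, and fixes any further basis vector.

For tetrahedra, we get $W$ from $V=\matZ_2^5$ with $\lambda(\matH^3)=e_5$, and we get $W'$ from $V=\matZ_2^4$ with $\lambda(\matH^3)=e_1+e_2+e_3+e_4$. For octahedra, we get $W=W'$ from $V=\matZ_2^3$ with $\lambda(\matH^3)=e_1+e_2+e_3$.

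For cubes and dodecahedra, we get $W$ from $V=\matZ_2^3$, giving the color $e_3$ to $\matH^3$ and to all the $O_\sigma$. To get $W'$ we take $V=\matZ_2^2$ with $\lambda(\matH^3)=e_1+e_2$, and leave the $O_\sigma$ uncolored as in Remark \ref{boundary:oss}. The boundary of the resulting manifold consists of one copy of $N$ for each cube of $M$, and we close each copy with $\iota$.

The colorings used for $W$ are all odd, with $\varepsilon$ the sum of the coordinates. In every case the Euler characteristic is $|V|\cdot\chi$, which gives the table. From the table we read that $\chi(W)\leq 2\Vol(M)/v_3$ and $\chi(W')\leq\Vol(M)/v_3$.

Finally, the Gieseking manifold consists of one regular ideal tetrahedron, and every hyperbolic 4-manifold has volume at least $4\pi^2/3$. So $K$ is optimal.
\finedimo

\dimo{Theorem \ref{disconnected:teo}}
Part (2) follows from Lemma \ref{cells:lemma} and Proposition \ref{color:prop}.

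For part (1), let the component $M_i$ have $n_i$ solids. If they are dodecahedra, we take the orientable manifold $W_i$ just constructed. If they are octahedra, we take the $W_i$ given by Lemma \ref{cells:lemma}, made of $8n_i$ ideal 24-cells of volume $4\pi^2/3$ each. In both cases $\chi(W_i)=8n_i$.

In both cases the layer has an ideal octahedral facet of color $e_3$, whose neighbors are colored with $e_1,e_2$ as a checkerboard. It is some $O_\sigma$, or the facet of a 24-cell opposite to $\matH^3$. Its orbit determines an embedded copy $N_i\subset W_i$ of $N$, disjoint from $M_i$. This copy does not separate $W_i$, because the colors of the other facets still span $V$.

We cut every $W_i$ along $N_i$ and glue the pieces in a cycle. Composing with $\iota$ when needed, we can make every gluing map reverse the boundary orientations. The result is a connected orientable $W\supset M$ with $\chi(W)=8n$.
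\finedimo

\section{The remaining solids} \label{remaining:section}

We first list the platonic tessellations. Different ideal solids can be adjacent only along triangles. If $a$ tetrahedra, $b$ octahedra, and $c$ icosahedra surround an edge, then $\frac a3+\frac b2+\frac{3c}5=2$, which forces $c=0$. The compact tessellations have Schl\"afli symbols $\{4,3,5\}$, $\{5,3,4\}$, $\{3,5,3\}$, and $\{5,3,5\}$. So the only ones not covered by Proposition \ref{thin:prop} are
$$\{3,5,3\},\qquad \{5,3,5\},\qquad \{5,3,6\}.$$
The last one consists of ideal dodecahedra, with dihedral angles $\pi/3$.

Fix one of these three. Its symmetry group $\Gamma$ is generated by the reflections in the faces of a barycentric tetrahedron $\Delta$. We now take $\ell=1$ in Section \ref{thin:subsection}. The triangle and the pentagon with unit edges have circumradius less than $1$, so by Lemma \ref{block:lemma} the polytope $P_\Delta$ is a Coxeter polytope of finite volume. Let $\Lambda>\Gamma$ be its reflection group.

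The roof now makes an angle $\pi/3$ with a wall, and colorings are no longer available. We replace them with the following.

\begin{prop} \label{retraction:prop}
There are a finite-index subgroup $\Lambda_0<\Lambda$ containing $\Gamma$ and a retraction $\phi\colon\Lambda_0\to\Gamma$ whose kernel is torsion-free and preserves orientation.
\end{prop}

The proof is an equivariant form of the canonical completion and retraction of Haglund and Wise \cite{HW, HW2}, applied to the cube complex of Sageev \cite{Sa} and Niblo--Reeves \cite{NR}. For $\{5,3,6\}$ the action on this complex is not cocompact. We close up its ends with an additional translation, in the spirit of \cite{CDW}.

\subsection{States}
In the two compact cases, let $\calH$ be the set of all the mirrors of $\Gamma$ in $\matH^3$. In the cusped case, let $\calH$ consist only of the planes containing the faces of the dodecahedra; these are the mirrors of the reflection group of one dodecahedron. We write $r_h\in\Gamma$ for the reflection in $h\in\calH$, and fix a point $y_0$ in the interior of $\Delta$.

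A \emph{state} $s$ chooses an open half-space $s(h)$ bounded by each $h\in\calH$, so that any two of them intersect and all but finitely many contain $y_0$. The group $\Gamma$ acts on the states. The state $s_0$ whose half-spaces all contain $y_0$ has finite stabilizer.

Let $A(s)$ be the set of planes $h$ such that $s(h)$ contains no other half-space of $s$. These are exactly the planes for which reversing $s(h)$ gives another state, denoted by $s^h$. The states are the vertices of the Niblo--Reeves cube complex, and the reversals are its edges. That complex is locally finite \cite{NR}, so $A(s)$ is finite. The definition gives at once:
\begin{equation} \label{square:eqn}
\text{if $h\in A(s)$ and $h'$ crosses $h$, then } h'\in A(s)\Longleftrightarrow h'\in A(s^h).
\end{equation}

In the cusped case, let $p$ be an ideal vertex, placed at $\infty$ in the upper half-space. The planes of $\calH$ through $p$ are $\{f_a=i\}$ for $a=1,2,3$ and $i\in\matZ$, where the $f_a$ are affine functions on $\matR^2$ with $f_1+f_2+f_3=0$. These functions are determined up to a permutation, a common sign, and the addition of integers with sum zero. The other planes are hemispheres of bounded radius.

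A \emph{$p$-state} is a state that chooses the outside of every hemisphere. It is determined by three strips $|f_a-x_a|\leq\frac12$ toward which the vertical half-spaces point, and every triple $x\in(\matZ+\frac12)^3$ occurs. Its \emph{level} is $x_1+x_2+x_3$, well defined up to sign. The six planes bounding the strips belong to $A(s)$, and no other vertical plane does.

If a hemisphere belongs to $A(s)$, the disc below it meets all three strips. If $s$ is also a $p'$-state with $p'\neq p$, the point $p'$ lies in all three strips. In either case the absolute value of the level is at most a constant $k$. We call a $p$-state \emph{deep} if its level exceeds $k$ in absolute value. A deep state determines $p$, and $A(s)$ consists of its six vertical planes. In the compact cases no state is deep.

\begin{lemma} \label{states:lemma}
The states that are not deep form finitely many $\Gamma$-orbits.
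\end{lemma}
\begin{proof}
Given a state $s$, let $B$ be a maximal subset of $A(s)$ whose planes cross pairwise. We claim that no $h\in\calH$ crosses all the planes of $B$. Suppose that one does. By local finiteness of $\calH$, the half-spaces of $s$ contain no infinite descending chain, so there is $h'\in A(s)$ with $s(h')\subseteq s(h)$. Take $f\in B$, and note that $f\neq h'$. Both sides of $f$ meet the opposite of $s(h)$, hence that of $s(h')$. Both sides of $f$ also meet $s(h')$, because $s$ and $s^f$ are states. So $h'$ crosses every $f\in B$, against maximality.

Every $h\notin B$ is therefore disjoint from some $f\in B$. As $s(h)$ meets both sides of $f$, it is the side of $h$ that contains $f$. Thus $B$ determines $s$ up to $2^{|B|}$ choices.

We now use the coarse Helly property of $\matH^3$: there is a $\delta$ such that finitely many pairwise intersecting convex sets always pass within $\delta$ of a common point. Let $y$ be such a point for $B$. There is a compact set $E\subset\matH^3$ such that, whenever $y\notin\Gamma E$, all the planes of $\calH$ within $\delta$ of $y$ pass through one ideal vertex $p$. If $y\in\Gamma E$, there are finitely many possibilities for $B$, and hence for $s$, up to $\Gamma$. If $y\notin\Gamma E$, the previous paragraph shows that $s$ is a $p$-state.

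Finally, $\Gamma$ is transitive on the ideal vertices, and the $p$-states of bounded level form finitely many orbits under the translations in $\Gamma$ that fix $p$.
\end{proof}

\subsection{The retraction}
We let $\Lambda$ act on the states through a finite quotient.

\dimo{Proposition \ref{retraction:prop}}
Let $m$ be a common multiple of the orders of the torsion elements of $\Lambda$. Consider the following elements of $\Gamma$:
\begin{enumerate}
\item[(i)] $(r_hr_{h'})^m$, where $h,h'$ are disjoint planes lying in the same set $A(s)$;
\item[(ii)] $r_ht$, where $h\in A(s_0)$ and $t\neq r_h$ is one of the four generators of $\Gamma$.
\end{enumerate}
They are non-trivial. They form finitely many conjugacy classes, by Lemma \ref{states:lemma} and because in a deep state the planes in (i) are the two sides of a strip. By Selberg's Lemma and residual finiteness, there is a torsion-free, orientation-preserving, finite-index normal subgroup $\Lambda_1\triangleleft\Lambda$ that contains none of them. Set $Q=\Lambda/\Lambda_1$ and write $\bar g$ for the image of $g$ in $Q$.

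\emph{Step 1: involutions on the states.}
Distinct planes $h,h'\in A(s)$ have $\bar r_h\neq\bar r_{h'}$. This follows from (i) if they are disjoint, and from the absence of torsion in $\Lambda_1$ if they cross. For $q\in Q$ we can thus define an involution $T_q$ of the set of states: we put $T_qs=s^h$ if some $h\in A(s)$ has $\bar r_h=q$, and $T_qs=s$ otherwise. We have $\gamma T_q\gamma^{-1}=T_{\bar\gamma q\bar\gamma^{-1}}$ for $\gamma\in\Gamma$.

We claim that if $t,t'\in\Lambda$ are reflections whose mirrors cross in $\matH^4$, then $T_{\bar t}$ and $T_{\bar t'}$ commute. This is clear on a state fixed by both. So suppose, by symmetry, that $T_{\bar t}s=s^h$. Let $h'$ be a plane of $A(s)$ or $A(s^h)$ with $\bar r_{h'}=\bar t'$. Since $\bar t\neq\bar t'$ and $(tt')^m=1$, condition (i) implies that $h'$ crosses $h$. By \eqref{square:eqn}, both compositions then reverse exactly $h$ and $h'$. If there is no such $h'$, both compositions send $s$ to $s^h$.

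\emph{Step 2: closing the ends.}
In the compact cases let $S$ be the set of all states. In the cusped case, fix a multiple $j$ of $|Q|$ with $3j>k+3$. Let $S$ be obtained by discarding the deep states whose level exceeds $3j$ in absolute value. In all cases $S$ has finitely many $\Gamma$-orbits and contains $s_0$.

We must redefine the involutions in the cusped case. A discarded state within two reversals of $S$ is a deep $p$-state $x$ whose level is less than $3j+2$ in absolute value. Let $\pi$ send it to the deep $p$-state $x\pm(2j,2j,2j)$ that lies in $S$, and let $\pi$ be the identity on $S$. The map $\pi$ is $\Gamma$-equivariant.

The reflections in $\{f_a=i\}$ and $\{f_a=i+2j\}$ differ by the $2j$-th power of an element of $\Gamma$, so they have the same image in $Q$. Hence $\pi T_q\pi=\pi T_q$ on the states within one reversal of $S$. It follows that the maps $\pi T_q\colon S\to S$ are involutions with the same equivariance and commutation properties as in Step 1. We denote them again by $T_q$.

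\emph{Step 3: the action of $\Lambda$.}
For each Coxeter generator $t$ of $\Lambda$ and each $(q,s)\in Q\times S$ we set
$$(q,s)\cdot t=\big(q\bar t,\ T_{q\bar tq^{-1}}s\big).$$
This is an involution. Consider a relator $(tt')^i$, where $i$ is the order of $tt'$, and write $q=\bar g$. Reading the relator, we return to $q$, and we apply to $s$ the involution $T_{\bar r}$ twice for each of the $i$ reflections $r$ of the dihedral group $g\langle t,t'\rangle g^{-1}$. The mirrors of these reflections cross pairwise, so the involutions commute and we return to $s$. We have therefore defined a right action of $\Lambda$. It commutes with the left action $\gamma(q,s)=(\bar\gamma q,\gamma s)$ of $\Gamma$, which has finitely many orbits.

Set $z=(1,s_0)$. Its stabilizer for the left action is finite and contained in $\Lambda_1$, hence trivial. Let $\Lambda_0<\Lambda$ be the stabilizer of the orbit $\Gamma z$. It has finite index, and the equation
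$$z\cdot g=\phi(g)z$$
defines a homomorphism $\phi\colon\Lambda_0\to\Gamma$. The first coordinate shows that $\ker\phi<\Lambda_1$.

Let $t$ be one of the four generators of $\Gamma$. If its mirror is in $\calH$, it is the only plane separating $y_0$ from $ty_0$, so $T_{\bar t}s_0=ts_0$. If not, then $ts_0=s_0$, and $T_{\bar t}s_0=s_0$ by (ii). In both cases $z\cdot t=tz$. So $\Gamma<\Lambda_0$ and $\phi$ is the identity on $\Gamma$.
\finedimo

\subsection{Proof of the main result}
We can now treat all the platonic manifolds.

\dimo{Theorem \ref{all:teo}}
Cases (b) and (c) of Proposition \ref{thin:prop} are contained in Theorem \ref{sharp:teo}. In case (a), Lemma \ref{vertices:lemma} gives a $k$-coloring of the vertices with $k\leq 5$, which colors the facets $F_p$ with $e_1,\ldots,e_k$. We color $\matH^3$ with $e_1+\ldots+e_5$ if $k=5$, and with a new basis vector otherwise. The twisted coloring is odd and has $|V|\leq 32$. We get $\chi(W)\leq 2t+8o$, and hence $\Vol(W)<29\cdot\Vol(M)$.

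In the three remaining cases $M=\matH^3/G$ with $G<\Gamma$. Suppose first that $M$ is orientable. The group $\phi^{-1}(G)=\ker\phi\rtimes G$ is torsion-free and preserves orientation. Its quotient is an orientable manifold $W$ with
$$\Vol(W)=[\Lambda:\Lambda_0]\cdot\frac{\Vol(P_\Delta)}{\Vol(\Delta)}\cdot\Vol(M),$$
and the coefficient depends only on the Schl\"afli symbol.

The floor of $P_\Delta$ is orthogonal to all the facets that it meets. So the distinct $\Lambda$-translates of $\matH^3$ are disjoint, and the stabilizer of $\matH^3$ in $\Lambda$ is $\Gamma\times\langle r\rangle$, where $r$ is the reflection in $\matH^3$. If $r$ belonged to $\Lambda_0$, then $\phi(r)$ would be central in $\Gamma$, hence trivial, and $\ker\phi$ would have torsion. The stabilizer of $\matH^3$ in $\phi^{-1}(G)$ is therefore $G$, and $M$ is embedded in $W$.

If $M$ is non-orientable, we embed its orientable double cover in this way and cut along it. We then close both boundary components with the deck involution, which is free and reverses orientation. Any component of the result is an orientable manifold containing $M$, and the coefficient is at most doubled.
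\finedimo

\section{Comments} \label{comments:section}

A linear bound is the best one can expect. Miyamoto \cite{Mi} proved that the volume of a hyperbolic 4-manifold with geodesic boundary is at least a universal positive constant times the volume of its boundary. Cutting $W$ along $M$, we deduce that for platonic manifolds the smallest possible $\Vol(W)$ lies between two constant multiples of $\Vol(M)$.

The argument used in \cite{Mar} to pass from embeddings to boundaries also gives the following.

\begin{cor}
Let $M$ be an orientable platonic manifold with a free orientation-reversing isometric involution. Then $M$ is the geodesic boundary of an orientable hyperbolic 4-manifold of volume at most $C\cdot\Vol(M)$.
\end{cor}
\begin{proof}
Cut the manifold of Theorem \ref{all:teo} along $M$, close one of the two boundary components with the involution, and keep the component that contains the other.
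\end{proof}

We have not answered Question \ref{main:quest} for arbitrary $M$: our layers use in an essential way that all the edges of the tessellation have the same length. We have also not computed $C$ for the three tessellations of Section \ref{remaining:section}. Finally, the sharp constant of Theorem \ref{sharp:teo} allows non-orientable 4-manifolds. For orientable ones we have shown only that the best constant lies between $K$ and $2K$, and the same factor $2$ remains for the octahedral manifolds alone.

\begin{quest}
Does every connected manifold tessellated by $n$ regular ideal tetrahedra, or by $n$ regular ideal octahedra, embed geodesically in an orientable $W$ with $\chi(W)\leq n$?
\end{quest}

\end{document}
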